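\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{Capacity-Achieving Rank-Modulation Codes\\ of Minimum Length for DNA Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rank modulation for DNA storage represents data by the order of the
frequencies of the $N=q^\ell$ different $\ell$-grams in a $q$-ary string.
The frequencies are distinct positive integers, so the string has length
at least $\binom{N+1}{2}$, while the best known codes guarantee length
$O(N^5)$. For every fixed $q\ge3$ and $\ell\to\infty$ we construct codes
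in which every string has length exactly $\binom{N+1}{2}$. They are
encoded and decoded in deterministic polynomial time, and for
$0\le\delta\le1$ they correct $N^{1+\delta}$ Kendall errors at asymptotic
rate $(1-\frac1q)(1-\delta)$. No rank-modulation code has a higher
asymptotic rate, however long its strings are. In contrast, systematic
codes of optimal size require length $\Omega(N^3/\log N)$, and the worst
feasible permutation requires length $2^{\Theta(N)}$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{hotgun} sequencing reads a DNA molecule through its short
substrings. In the model of Kiah, Puleo and Milenkovic~\cite{KiaPulMil16},
the reader of a string over an alphabet of size $q$ receives a noisy
version of its \emph{profile vector}, which lists the number of
occurrences of each of the $N=q^\ell$ possible $\ell$-grams. One proposal
of~\cite{KiaPulMil16} was to use rank modulation~\cite{JiaMatSchBru09},
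that is, to store data in the relative order of these numbers. Only some
of the $\ell$-grams were ranked there. Raviv, Schwartz and
Yaakobi~\cite{RavSchYaa19} ranked all of them, and called a permutation
\emph{feasible} if some string induces it.

A code of feasible permutations is judged by its rate, by the length of
the strings that must be synthesized, and by the number of errors it
corrects. To our knowledge the best codes are those of Beeri and
Schwartz~\cite{BeeSch22}. They are systematic, have asymptotic rate
$1-\frac1q$ for fixed $q$, and use strings of length $O(N^5)$. The only
lower bound on the length is $1+2+\dots+N=\binom{N+1}{2}$, and the true
worst-case and average-case lengths were left open in~\cite{BeeSch22},
along with questions on rate and distance. For unconstrained permutations,
Barg and Mazumdar~\cite{BarMaz10} showed that the best asymptotic rate at
Kendall distance $N^{1+\delta}$ is $1-\delta$ (see~\cite{MazBarZem13} for
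constructions). Such codes can be composed with the encoder
of~\cite{BeeSch22}, as observed there, but the length guarantee remains
$O(N^5)$.

In this paper we show that the three parameters can be optimized at once,
and that the trivial bound on the length is met with equality. For fixed
$q\ge3$, large $\ell$, and any $0\le t\le N^2$, we construct a code $\cC$
that corrects $t$ Kendall errors, has
\[
\log|\cC|=\Bigl(1-\frac1q\Bigr)N\log\frac{N^2}{t+N}+o(N\log N),
\]
and in which every profile vector is a rearrangement of $1,2,\dots,N$.
Encoding and decoding take polynomial time. The same expression bounds the
size of every $t$-error-correcting code of feasible permutations, with no
restriction on length. It also bounds every code of length
$\binom{N+1}{2}$ that corrects $t$ errors in the profile vector itself, so
at this length discarding everything but the ranking costs no rate. We
then show that such short strings are not available to all codes. Every
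systematic code of the optimal size found in~\cite{BeeSch22} needs length
$\Omega(N^3/\log N)$, and some feasible permutations need exponential
length.

The difficulty is that $N/q$ flow-conservation equations must hold while
each of $1,\dots,N$ is used exactly once. Labelings of this kind are
called conservative in graph theory~\cite{BanBarSla80}. Our construction
draws on several known ideas. We cut the De Bruijn graph into butterflies,
in the spirit of~\cite{ColDolMcEPol92}. We label each butterfly from the
numbers that are still unused, by a conditionally independent resampling
of the kind used for Sidorenko's conjecture~\cite{Sze14}, derandomized by
conditional expectations~\cite{AloSpe16}. The numbers left at the end are
placed by the absorption method~\cite{RodRucSze06}, for which we build an
absorber from a theorem of M.~Hall~\cite{Hal52}.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:main} contains the
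construction and the matching upper bound. The lower bounds on length are
proved in Section~\ref{sec:long}, and Section~\ref{sec:conc} lists what
remains open.

\section{Preliminaries}
\label{sec:pre}

Write $[n]\eqdef\{0,\dots,n-1\}$. We fix $q\ge3$, and put $\Sigma=[q]$ and
$N=q^\ell$. (No permutation is feasible when $q=2$ and
$\ell\ge2$~\cite{RavSchYaa19}.) Unless stated otherwise, $\ell$ is
sufficiently large. Implied constants depend only on $q$, logarithms are
binary, and \emph{efficiently} means deterministically in time polynomial
in $N$.

\subsection{Profiles and permutations}

A \emph{weighting} of a directed graph is a real function on its edges.
The \emph{in-weight} and \emph{out-weight} of a vertex are the total
weights entering and leaving it. The vertex is \emph{balanced} if they are
equal, and the weighting is balanced if all vertices are.

Let $G=(V,E)$ be the De Bruijn graph, with $V=\Sigma^{\ell-1}$ and
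$E=\Sigma^\ell$, where each $\ell$-gram leads from its prefix to its
suffix. As $G$ is connected, its balanced weightings form a space of
dimension
\[ k\eqdef N-N/q+1. \]
This space contains the constants. The profile vector of a cyclic string
is a balanced weighting whose total weight is the length of the string.
Conversely, each balanced weighting by positive integers is the profile
vector of a string, which is read off an Eulerian
cycle~\cite{RavSchYaa19,BeeSch22}.

A permutation is a bijection $\pi\colon E\to[N]$. We write $x\vDash\pi$ if
$x(e)<x(e')$ whenever $\pi(e)<\pi(e')$. The permutation is
\emph{feasible} if $x\vDash\pi$ for some balanced weighting $x$ by
positive integers, and $\len(\pi)$ is then the least total weight of such
an $x$. A \emph{code} is a nonempty subset $\cC$ of the set
$\Phi_{q,\ell}$ of feasible permutations, and its \emph{rate} is
$\log|\cC|/\log N!$.

\begin{definition}
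A permutation $\pi$ is \emph{tight} if it is a balanced weighting of $G$.
Equivalently, $\pi+1$ is a profile vector, that is, $\pi$ is feasible and
$\len(\pi)=\binom{N+1}{2}$.
\end{definition}

\begin{example}
\label{ex:magic}
Let $J$ be a $q\times q$ magic square with entries $[q^2]$. For any
$\ell\ge2$, $a,b\in\Sigma$ and $w\in\Sigma^{\ell-2}$, set
\[ \pi(awb)=q^{\ell-2}J_{ab}+\sum_{i\in[\ell-2]}q^i\bigl((w_i+a+b)\bmod q\bigr). \]
This is a bijection onto $[N]$. Summing over $a$, or over $b$, always
gives the same constant, so $\pi$ is tight.
\end{example}

It is convenient to center the weights. Put $\omega\eqdef(N+1)/2$ and
$\bL\eqdef\Z+\omega$. The elements of
$\Lambda\eqdef\{1,\dots,N\}-\omega\subset\bL$ are called \emph{labels},
and a set $X$ is \emph{symmetric} if $X=-X$. Tight permutations correspond
to balanced bijections $y\colon E\to\Lambda$, through $y=\pi+1-\omega$.

The \emph{Kendall distance} $d_K(\pi,\pi')$ is the number of pairs that
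$\pi$ and $\pi'$ order differently. It is also the least number of
exchanges of adjacent ranks that turn $\pi$ into $\pi'$, and therefore
\begin{equation}
\label{eq:foot}
\|\pi-\pi'\|_1\le 2d_K(\pi,\pi').
\end{equation}
A code corrects $t$ Kendall errors if and only if its minimum distance
exceeds $2t$. For an integer $0\le t\le N^2$ we write
\[ \lambda(t)\eqdef\log\frac{N^2}{t+N}. \]

\subsection{Butterflies}

\begin{definition}
The \emph{butterfly} $B_h$ has vertices $(i,v)$, where $0\le i\le h$ is
the \emph{level} and $v=v_1\dots v_h\in\Sigma^h$. Its $i$th \emph{layer}
consists of the edges $(i-1,v)\to(i,v')$ for which $v$ and $v'$ agree
outside coordinate $i$. Such an edge has \emph{color}
$(v_i+v'_i)\bmod q$. A \emph{flow} on $B_h$ is a weighting in which the
vertices of levels $1,\dots,h-1$ are balanced.
\end{definition}

There are $hq^{h+1}$ edges in $B_h$. The edges entering a vertex have
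distinct colors, as do those leaving it. All layers of a flow have the
same total weight, and for a balanced weighting this total is zero.

A \emph{copy} of $B_h$ in a graph is a homomorphism from $B_h$ that is
injective on edges. A copy of $B_1$ is a \emph{block}. We view a weighting
of a block as a $q\times q$ matrix, with a row for each source and a
column for each destination. Any $r$ consecutive layers of $B_h$ split
into copies of $B_r$, one for each value of the other $h-r$ coordinates.
In particular $B_h$ splits into blocks. So does $G$, its blocks being the
sets $\{awb: a,b\in\Sigma\}$ with $w\in\Sigma^{\ell-2}$. If $E$ is
partitioned into copies of butterflies, and each butterfly is given a
balanced weighting, then the resulting weighting of $G$ is balanced.

\section{Optimal Codes of Tight Permutations}
\label{sec:main}

We first construct the codes, and then prove that their rate cannot be
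improved.

\subsection{Construction}

The first three lemmas cut $G$ into butterflies, complete flows to
balanced weightings, and make the added weights distinct.

\begin{lemma}
\label{lem:tower}
For $1\le h\le\sqrt\ell$ we can efficiently partition $E$ into copies of
$B_h$ and $O(N\ell^{-9/20})$ blocks.
\end{lemma}

\begin{IEEEproof}
Let $n=\ell-1-h$, and choose $p$ with
$\ell^{19/20}\le q^p<q\ell^{19/20}$. For $u=u_0\dots u_{n-1}\in\Sigma^n$
let $j(u)$ be the index at which the first occurrence of $0^p$ in $u$
begins. The fraction of strings for which $j(u)$ is undefined or smaller
than $h$ is at most
\[ (1-q^{-p})^{\lfloor n/p\rfloor}+hq^{-p}=O(\ell^{-9/20}). \]
Sort the other strings by $j(u)\bmod h$, and let $U$ be a largest class.

For $u\in U$, the map $(i,v)\mapsto v_{i+1}\dots v_h\,u\,v_1\dots v_i$ is
a homomorphism $B_h\to G$. It takes a block of layer $i$ bijectively to
the block of $G$ with $w=v_{i+1}\dots v_h\,u\,v_1\dots v_{i-1}$. Hence the
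block of $w$ is covered once for each occurrence of a member of $U$ in
$w$. Suppose $w$ contains $u,u'\in U$, with $u'$ starting $d>0$ positions
after $u$. Then $d<h\le j(u)$, so the first $0^p$ of $u$ lies in $u'$ and
is also the first one there. Thus $j(u')=j(u)-d$, contrary to the choice
of $U$. We therefore have $|U|$ edge-disjoint copies of $B_h$. They cover
$|U|hq^{h+1}\ge(1-O(\ell^{-9/20}))N$ edges, and the rest of $E$ is a union
of blocks.
\end{IEEEproof}

When $h=r+2g$, the middle $r$ layers of $B_h$ split into copies
$P_{\alpha\beta}$ of $B_r$, where $\alpha$ gives the first $g$ coordinates
and $\beta$ the last $g$. We regard $\alpha$ and $\beta$ as integers in
$[q^g]$.

\begin{lemma}
\label{lem:close}
Let $y_{\alpha\beta}$ be flows on $B_r$ with
$\sum_\alpha y_{\alpha\beta}=0$ for all $\beta$ and
$\sum_\beta y_{\alpha\beta}=0$ for all $\alpha$. Assume that all their
in-weights and out-weights have absolute value at most $b$. Place
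$y_{\alpha\beta}$ on $P_{\alpha\beta}$. Then the other edges of $B_h$ can
be given weights of absolute value at most $b/q$ so that $B_h$ is
balanced.
\end{lemma}

\begin{IEEEproof}
For $i=g,g-1,\dots,1$, divide the out-weight of each vertex of level $i$
equally among its incoming edges. This balances level $i$, and the
out-weights at level $i-1$ are the averages, over coordinate $i$, of those
at level $i$. So all new weights obey the bound. The out-weights at level
$0$ are averages over $\alpha$ of those at level $g$, and hence vanish.
The last $g$ layers are treated symmetrically.
\end{IEEEproof}

\begin{lemma}
\label{lem:fresh}
Let $y$ be a rational balanced weighting of $B_h$, let $S$ be a union of
blocks outside of which $y$ takes values in $\bL$, and let $F\subset\bL$
be finite. In polynomial time we can find a balanced weighting $y'$ with
values in $\bL$, equal to $y$ outside $S$, such that
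\begin{enumerate}
\item the numbers $\pm y'(e)$, $e\in S$, are $2|S|$ distinct numbers
outside $F$, and
\item $|y'(e)-y(e)|=O(|F|+|S|)$ for all $e\in S$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Under $y+\omega$, the in-weight and out-weight of each vertex differ by
$0$ or $\pm q\omega$, and $q\omega$ is an integer. By the integrality
theorem for network flows, we can round each entry of $y+\omega$ to its
floor or ceiling without changing these differences. Subtracting $\omega$
again, we may assume that all values of $y$ lie in $\bL$.

Fix an integer $q\times q$ matrix $A$ with zero row and column sums, whose
entries are nonzero and have distinct absolute values. To see that $A$
exists, take two different cells. Since $q\ge3$, some $2\times2$ submatrix
contains the first and not the second. Alternating signs on it, with zeros
elsewhere, show that none of the forms $A_{ij}$ and $A_{ij}\pm A_{i'j'}$
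vanishes on all rational matrices with zero row and column sums. Some such
matrix therefore makes all these forms nonzero, and we clear its
denominators.

Now add a multiple $jA$ to each block of $S$ in turn. This changes no
in-weight or out-weight. At each block the first requirement forbids
$O(|F|+|S|)$ equalities, and each of them holds for at most one $j$. We
take the least nonnegative integer $j$ that is not excluded.
\end{IEEEproof}

The next lemma carries the data. Its point is that the sets $Z_c$ need no
structure beyond being large, so it applies to whichever labels earlier
steps have left unused.

\begin{lemma}
\label{lem:data}
Let $K=rq^{r+1}$. Let $Z_0,\dots,Z_{q-1}\subseteq\Lambda$ be sets of size
$z$, not necessarily different, each contained in an arithmetic
progression with $M$ terms and difference $D$. Assume $z^2\ge24qK^3M$, and
put $Q=\lceil z^q/(12K^2M)\rceil$. There is an injective map from
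$[Q]^{K/q}$ to flows on $B_r$ that have distinct weights, with the weights
of color $c$ in $Z_c$. The map and its inverse are efficiently computable.
\end{lemma}

\begin{IEEEproof}
Let $\nu(b)$ be the number of tuples in $Z_0\times\dots\times Z_{q-1}$
with sum $b$, and call $b$ \emph{rare} if $\nu(b)<\theta\eqdef z^q/(3KM)$.
At most $qM$ sums occur, so a uniformly random tuple has a rare sum with
probability at most $q/(3K)$.

Consider the following random flow. Visit the $K/q$ vertices of levels
$0,\dots,r-1$, level by level, and at each one choose the tuple of
outgoing weights, indexed by color. At level $0$ the choice is uniform. At
later levels it is uniform among the tuples whose sum is the in-weight of
the vertex. Resampling a uniform tuple conditionally on its sum yields a
uniform tuple. By induction, the weights within each layer are therefore
independent and uniform in their sets $Z_c$.

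Let $\Psi_j$ be the expected number of vertices of levels $1,\dots,r-1$
with a rare in-weight, given the first $j$ choices. We have shown that
$\Psi_0\le1/3$. The encoder makes the choices deterministically, keeping
the weights distinct and maintaining
\begin{equation}
\label{eq:inv}
\Psi_j\le\tfrac13\bigl(1+\tfrac1K\bigr)^j<1 .
\end{equation}
Suppose $j$ choices have been made. If the next vertex is not at level
$0$, its in-weight is already determined, and by~\eqref{eq:inv} it is not
rare. So in every case the random process has at least $\theta$ equally
likely options. Their average value of $\Psi_{j+1}$ is $\Psi_j$. By
Markov's inequality, a fraction of at least $1/(K+1)\ge1/(2K)$ of them
preserve~\eqref{eq:inv}.

An option repeats a weight if one of its entries equals an earlier weight,
or if two of its entries are equal. These are at most $qK+q^2\le2qK$
events. When the sum is prescribed, each event holds for at most $z^{q-2}$
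options (here $q\ge3$ is used), and has probability at most
$z^{q-2}/\theta=3KM/z^2$. At level $0$ its probability is at most $1/z$,
which is smaller. The fraction of options that repeat a weight is thus at
most $6qK^2M/z^2\le1/(4K)$. At least $\theta/(4K)$ options remain, and
hence at least $Q$. The next message symbol selects one of the first $Q$
of them in lexicographic order. The inverse map forms the same lists and
reads off the positions.

It remains to compute $\Psi_j$. Two vertices of $B_r$ are joined by at
most one directed path. Given the first $j$ choices, the weights entering
a vertex therefore depend on random choices at disjoint sets of vertices,
and are independent. So the conditional distribution of each weight is
found level by level, by summing over $z^q$ tuples. All probabilities
involved are integer multiples of
$\bigl(z^q\prod_{b:\nu(b)>0}\nu(b)\bigr)^{-K}$. Since $K\le z\le N$, exact
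arithmetic takes polynomial time.
\end{IEEEproof}

Lemma~\ref{lem:data} must leave some labels unused, and we do not control
which. To place them we use the following theorem. Its proof
in~\cite{Hal52} is an exchange procedure that takes time polynomial in
$m$.

\begin{lemma}[Hall~\cite{Hal52}]
\label{lem:hall}
If the integers $\delta_1,\dots,\delta_m$ sum to $0$ modulo $m$, then
there are two orderings $a_1,\dots,a_m$ and $a'_1,\dots,a'_m$ of $[m]$
such that $a'_i\equiv a_i+\delta_i\pmod m$ for all $i$.
\end{lemma}

From here on $\eta\eqdef\ell^{-1/10}$. Let $\mu$ be the least even integer
with $\mu\ge3\eta^4N$, and let $m$ be the least even integer with
$m\ge\sqrt{2\mu N}$. Thus $m=\Theta(\eta^2N)$ and $\mu=o(m)$.

\begin{lemma}
\label{lem:absorb}
We can efficiently find a symmetric set $X\subseteq\Lambda$ of size
$9q^4m-\mu$ with the following properties.
\begin{enumerate}
\item $|X\cap[-b,b]|=O(\eta b)$ for all $b\ge\eta^4N$.
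\item Given any $Y\subseteq\Lambda\setminus X$ of size $\mu$ and sum zero,
we can efficiently find $3m$ balanced weightings of $B_3$ that together
use each element of $X\cup Y$ exactly once.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The set $X$ is the disjoint union of four symmetric sets. Put
$I=\{-m,\dots,2m-1\}$, $R=\omega-9m$, and $o_j=R+(3j-2)m$ for $j=1,2,3$.
\begin{itemize}
\item $X_1$ consists of the $18m$ labels of absolute value at least $R$.
It is partitioned by the six sets $\pm(o_j+I)$.
\item $X_2=\{\phi_1<\dots<\phi_{m-\mu}\}$ is obtained by symmetrically
rounding to nearest labels the points that cut $[-R,R]$ into $m-\mu+1$
equal parts. Set $\phi_j=-R$ for $j\le0$ and $\phi_j=R$ for $j>m-\mu$.
Then $\phi_{j+1}-\phi_j\le2N/m$ for all $j$.
\item $X_3$ is a union of $m$ disjoint pairs of labels, the two labels of
a pair differing by $m$. They lie outside $X_2$ and have absolute values
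in $(\eta N,2\eta N)$. As $m=o(\eta N)$, we can choose $m/2$ positive
pairs greedily and add their negatives.
\end{itemize}
Let $f_1<\dots<f_m$ list the union of $X_2$ with an arbitrary symmetric
set of $\mu$ further labels in $(-R,R)$, and let $f_{m+1},\dots,f_{3m}$
list $X_3$. No $f_i$ is zero, since both sets are symmetric and of even
size. Consider the pattern
\[
T(f,\sigma,\tau)=\begin{pmatrix}
f+\sigma-\tau & -(o_1+\sigma) & o_1+\tau\\
-(o_2+\sigma) & o_3+\sigma & *\\
o_2+\tau & * & -(o_3+\tau)
\end{pmatrix}.
\]
With the starred entries left out, its row sums are $f$ and $\pm3m$, and
its column sums are $f$ and $\pm6m$. In particular they do not depend on
$\sigma$ or $\tau$.

For each $i$ we prepare a balanced weighting of $B_3$ in which the block
$P_{00}$ of the middle layer has $T(f_i,0,0)$ as its upper left corner.
The $3q^4-7$ weights other than the seven displayed entries are called
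\emph{fixed}. We first treat, one at a time, the indices with $f_i>0$.
Give the fixed entries of $P_{00}$ labels in $(\eta N,2\eta N)$ that lie
outside $X_2\cup X_3$ and differ in absolute value from all other fixed
weights chosen so far. Call the resulting matrix $y_{00}$. Its row and
column sums have absolute value at most $N/2+o(N)$. Apply
Lemma~\ref{lem:close} with $r=g=1$ and
$y_{\alpha\beta}=\kappa_\alpha\kappa_\beta y_{00}$, where $\kappa_0=1$ and
$\kappa_\alpha=-1/(q-1)$ for $\alpha\ne0$. All weights outside $P_{00}$
then have absolute value at most $N/4$. Next apply Lemma~\ref{lem:fresh},
where $S$ is the complement of $P_{00}$, and $F$ consists of $X_2$, $X_3$,
the fixed weights chosen so far, and the labels in $[-\eta N,\eta N]$. The
weights move by $O(\eta N)$, so they become labels outside $X_1$.

Pair each index having $f_i>0$ with an index $i'$ having $f_{i'}=-f_i$. To
obtain weighting $i'$, negate weighting $i$ and exchange the symbols $1$
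and $2$ in the second coordinate of all vertices. The exchange is an
automorphism of $B_3$ that swaps the last two rows and the last two
columns of the corner, so the new corner is $T(f_{i'},0,0)$. The fixed
weights of all $3m$ weightings are now distinct, and they form a symmetric
set $X_4$. Hence
\[ |X|=18m+(m-\mu)+2m+3m(3q^4-7)=9q^4m-\mu . \]
For $b\le\eta N$ only $X_2$ meets $[-b,b]$, in $O(\eta^2b+1)$ points. For
larger $b$ we have $|X|=O(\eta b)$. This proves the first property.

Now let $Y$ be given, and let $\zeta_1<\dots<\zeta_m$ list $X_2\cup Y$. As
$Y\subset(-R,R)$, both $\zeta_i$ and $f_i$ lie in
$[\phi_{i-\mu},\phi_i]$. The integers $\delta_i=\zeta_i-f_i$ therefore
satisfy $|\delta_i|\le2\mu N/m\le m$, and their sum is zero.
Lemma~\ref{lem:hall} gives
\[ a_i+\delta_i=a'_i+c_im,\qquad c_i\in\{-1,0,1\},\qquad \textstyle\sum_ic_i=0. \]
We replace the corner of weighting $i$ by $T(f_i,\sigma_i,\tau_i)$, which
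keeps it balanced. For $i\le m$ take $\sigma_i=a'_i+c_im$ and
$\tau_i=a_i$, so that the upper left entry becomes $\zeta_i$.

Let $n\le m/2$ be the number of indices with $c_i=1$, which is also the
number with $c_i=-1$. Select $n$ of the pairs that make up $X_3$. Assign
to the indices $i$ with $c_i\ne0$ distinct indices $i^*>m$, so that
$f_{i^*}$ is the larger member of a selected pair when $c_i=1$, and the
smaller member when $c_i=-1$. Take $\sigma_{i^*}=a'_i$ and
$\tau_{i^*}=a'_i+c_im$. The upper left entry of weighting $i^*$ becomes
$f_{i^*}-c_im$, so the two labels of each selected pair trade places.

So far the $\sigma$'s and the $\tau$'s have each used every element of
$[m]\cup\{a'_i+c_im : c_i\ne0\}$ once. Distribute the other $2m-2n$
elements of $I$ among the remaining $2m-2n$ indices, with
$\sigma_i=\tau_i$. Now $(\sigma_i)$ and $(\tau_i)$ are orderings of $I$.
Thus the upper left entries use $X_2\cup X_3\cup Y$, the other displayed
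entries use $X_1$, and the fixed weights use $X_4$, each label once.
\end{IEEEproof}

We can now prove the main theorem.

\begin{theorem}
\label{th:main}
For every $q\ge3$, all sufficiently large $\ell$, and every
$0\le t\le N^2$, there is a code $\cC$ of tight permutations with
\[ \log|\cC|\ge\Bigl(1-\frac1q\Bigr)N\lambda(t)-O(N\ell^{4/5}). \]
It has an efficient encoder, and an efficient decoder that recovers the
message of $\pi\in\cC$ from any permutation $\pi'$ with
$\|\pi-\pi'\|_1\le2t$. In particular, by~\eqref{eq:foot}, it corrects $t$
Kendall errors.
\end{theorem}

\begin{IEEEproof}
If $\lambda(t)<\ell^{4/5}$, the single codeword of Example~\ref{ex:magic}
suffices. Otherwise set
\begin{gather*}
h=3\lfloor\sqrt\ell/3\rfloor,\quad g=\lceil\tfrac12\log_q\ell\rceil,\quad
r=h-2g,\quad s=q^g,\quad K=rq^{r+1},\quad H=hq^{h+1},\\
D=\lceil\ell^3(t+N)/N\rceil,\qquad M=\lfloor N/(\ell^2D)\rfloor,\qquad
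z=\lceil M/\ell\rceil .
\end{gather*}
Then $\log M=\lambda(t)-O(\log\ell)$ and $\log H=O(\sqrt\ell)$. Hence
$H\le z$ and $z^2\ge24qK^3M$. Also $D\le MD\le N/\ell^2$.

\emph{Partition of the edges.} Apply Lemma~\ref{lem:tower}. Split
$\lceil(9q^4m+q^2N/\ell)/H\rceil$ of the copies of $B_h$ into copies of
$B_3$. Reserve $3m$ of these for Lemma~\ref{lem:absorb}, and split the
others into blocks. Together with the blocks of Lemma~\ref{lem:tower} they
are the \emph{free blocks}, whose number is at least $N/\ell$ and is
$O(N\ell^{-9/20})$. The unsplit copies of $B_h$ are the \emph{towers}.

Let $s_0$ be the largest even integer below $s$. In a tower, the edges of
the $P_{\alpha\beta}$ with $\alpha,\beta<s_0$ are \emph{data edges}, and
all others are \emph{service edges}. The latter make up a fraction of at
most $2g/h+4/s=o(\eta^4)$ of the tower. Consequently, the service edges
and the edges of free blocks number $o(\eta^4N)$ in all, and there are
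$N-O(\eta^2N)$ data edges.

\emph{Partition of the labels.} Cut the labels that are at least $\eta^4N$
into runs of $MD$ consecutive labels, ignoring an incomplete last run.
Split each run into $D$ progressions with $M$ terms and difference $D$,
called \emph{windows}. A label is \emph{used} if it has been assigned to
an edge or belongs to the set $X$ of Lemma~\ref{lem:absorb}. A window $W$
is \emph{available} if each of $W$ and $-W$ has at least $z+H$ unused
labels.

\emph{Step 1: towers.} We label the towers one at a time. Choose the
available window $W$ whose minimum $b$ is largest. For each
$\alpha,\beta<s_0$ in turn, use Lemma~\ref{lem:data} to encode $K/q$
message symbols as a flow $y_{\alpha\beta}$ on $P_{\alpha\beta}$, where
$Z_c$ consists of the $z$ smallest unused labels of
$(-1)^{\alpha+\beta+c}W$. Then put
\[
y_{s_0\beta}=-\sum_{\alpha<s_0}y_{\alpha\beta}\quad(\beta<s_0),\qquad
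y_{\alpha s_0}=-\sum_{\beta<s_0}y_{\alpha\beta}\quad(\alpha\le s_0),
\]
and let any remaining $y_{\alpha\beta}$ be zero. Each data weight is
within $MD$ of $(-1)^{\alpha+\beta+c}b$. These signs cancel in the
displayed sums, because $s_0$ is even, and they cancel up to one term in a
sum over all colors. So the new flows have weights of absolute value at
most $s^2MD$, and all in-weights and out-weights of all the
$y_{\alpha\beta}$ have absolute value at most $b+qs^2MD$. Since
$s^2MD=O(N/\ell)=o(b)$, Lemma~\ref{lem:close} balances the tower with
service weights of absolute value at most $b/3+o(b)$.

Apply Lemma~\ref{lem:fresh}, with $S$ the service edges of the tower and
$F$ the used labels in $(-b,b)$. A window never regains availability, so
$b$ does not increase from tower to tower, and no data label lies in
$(-b,b)$. Hence $|F|+|S|\le O(\eta b)+o(\eta^4N)=o(b)$. The service
weights therefore stay in $(-b,b)$, and they become distinct labels that
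were not used before.

We must check that an available window exists whenever a tower is begun.
At most $|X|+N-9q^4m=N-\mu$ labels are used at that time. For each window
$W$, the set $X$ meets $W$ and $-W$ equally often, and so does the set of
data labels. The numbers of unused labels in $W$ and $-W$ thus differ by
at most the number of service labels in $W\cup-W$. There are at most
$N/(2M)$ windows. If none were available, the number of unused labels
would be at most
\[ (2\eta^4N+1+2MD)+\frac NM(z+H)+o(\eta^4N)=(2+o(1))\eta^4N<\mu, \]
a contradiction.

\emph{Step 2: free blocks.} Let $\rho=\lceil4N/\ell^3\rceil$. Represent
labels and windows by elements of a field whose size is a power of two
between $2N$ and $4N$. Form two lists: the windows chosen for the towers,
and the labels of the data edges. Encode each list by a systematic
Reed--Solomon code with $2\rho$ parity symbols. The \emph{header} consists
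of the whole first codeword and the parity symbols of the second. There
are at most $N/H\le\rho$ towers, so the header has $O(N/\ell^2)$ bits. Pad
it with zeros to one bit per free block.

For each free block in turn, apply Lemma~\ref{lem:fresh} to the zero
weighting of $B_1$. Here $S$ is the whole block, and $F$ consists of the
used labels in $(-\eta^4N,\eta^4N)$ and all labels in $[-D,D]$. As
$|F|=o(\eta^4N)$, we get a balanced weighting by distinct unused labels of
absolute value greater than $D$, and its negative has the same properties.
Choose between the two so that the sign of the upper left entry records
the header bit.

\emph{Step 3: absorption.} The set $Y$ of unused labels now has size
exactly $\mu$. The sets $\Lambda$ and $X$ have sum zero, as do the labels
of each tower and each free block. So $Y$ has sum zero, and
Lemma~\ref{lem:absorb} places $X\cup Y$ on the reserved copies of $B_3$.
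We have built a balanced bijection $y\colon E\to\Lambda$, and the codeword
is the tight permutation $\pi=y+\omega-1$.

\emph{Decoding.} Put $y'=\pi'+1-\omega$, and call an edge \emph{bad} if
$|y'(e)-y(e)|\ge D/2$. There are at most $4t/D\le\rho$ bad edges. A header
bit is read correctly unless its edge is bad, so the first Reed--Solomon
code yields the list of windows. The decoder then knows, for each data
edge $e$, a progression of difference $D$ that contains $y(e)$. Rounding
$y'(e)$ to this progression gives $y(e)$ unless $e$ is bad. The second
codeword is thus known up to $\rho$ symbol errors, and decoding it yields
all data labels. Finally the decoder repeats Step~1. The sets $Z_c$ for
each $P_{\alpha\beta}$ are determined by earlier message symbols, so the
inverse map of Lemma~\ref{lem:data} gives the next ones.

\emph{Size.} The message has one symbol from $[Q]$ for every $q$ data
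edges, and $\log Q\ge(q-1)\lambda(t)-O(\sqrt\ell)$. Hence
\[ \log|\cC|\ge\frac Nq\bigl(1-O(\ell^{-1/5})\bigr)\bigl((q-1)\lambda(t)-O(\sqrt\ell)\bigr), \]
and the claim follows from $\lambda(t)=O(\ell)$.
\end{IEEEproof}

\subsection{Upper Bound}

The converse rests on the fact that feasible permutations are orderings
induced by a linear space of dimension $k$. Counting such orderings by
dimension goes back to Cover~\cite{Cov67}, and we need a version that
takes distance into account. A set $\mathcal V\subseteq\{0,1\}^n$ has
VC-dimension at most $k$ if no $k+1$ coordinates show all $2^{k+1}$
patterns. For $k\le n$ such a set has
$|\mathcal V|\le(\mathrm en/k)^k$~\cite{Sau72}. If moreover any two of its
members differ in at least $\epsilon n$ coordinates, where
$0<\epsilon\le1$, then
$|\mathcal V|\le\mathrm e(k+1)(2\mathrm e/\epsilon)^k$ by Haussler's
packing theorem~\cite{Hau95}.

\begin{theorem}
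\label{th:upper}
If $\cC\subseteq\Phi_{q,\ell}$ corrects $t$ Kendall errors,
$0\le t\le N^2$, then
\begin{equation}
\label{eq:upper}
\log|\cC|\le\Bigl(1-\frac1q\Bigr)N\lambda(t)+O(N).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Assume $|\cC|\ge2$. Represent a codeword by the outcomes of its
$n=\binom N2$ pairwise comparisons, so that Kendall distance becomes
Hamming distance. For any $k+1$ pairs $(e_j,e'_j)$ there are coefficients
$c_j$, not all zero, with $\sum_jc_j(x(e_j)-x(e'_j))=0$ for every balanced
$x$. No balanced $x$ can make all terms with $c_j\ne0$ positive, so the
VC-dimension is at most $k$. For $t\le N$ use the first bound above, and
for $t>N$ use the second with $\epsilon=(2t+1)/n$. Either way
$\log|\cC|\le k\lambda(t)+O(N)$.
\end{IEEEproof}

Theorems~\ref{th:main} and~\ref{th:upper}, with $\log N!\sim N\log N$,
determine the capacity.

\begin{corollary}
\label{cor:cap}
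Fix $q\ge3$ and $0\le\delta\le1$. As $\ell\to\infty$, the largest rate of
a code in $\Phi_{q,\ell}$ that corrects $\lfloor N^{1+\delta}\rfloor$
Kendall errors tends to $(1-\frac1q)(1-\delta)$. This limit is attained by
efficiently encodable and decodable codes all of whose strings have length
exactly $\binom{N+1}2$.
\end{corollary}

In particular, the asymptotic rate $1-\frac1q$ of~\cite{BeeSch22} is
reached with the length reduced from $O(q^{5\ell})$ to
$q^\ell(q^\ell+1)/2$, and with $N$ errors corrected.

\section{Permutations That Require Long Strings}
\label{sec:long}

A code $\cC$ is \emph{$[N,k]$-systematic} if there is a set $B$ of $k$
edges such that each ordering of $B$ is induced by exactly one codeword.
Codes with these parameters were constructed in~\cite{BeeSch22}, and no
larger $B$ is possible. Our codes are not systematic, and the next theorem
shows that no $[N,k]$-systematic code comes close to their length.

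\begin{theorem}
\label{th:sys}
Every $[N,k]$-systematic code $\cC\subseteq\Phi_{q,\ell}$ has a codeword
$\pi$ with $\len(\pi)=\Omega(N^3/\log N)$.
\end{theorem}

\begin{IEEEproof}
For a nonempty proper subset $U$ of $V$, the edges entering $U$ and the
edges leaving $U$ are equal in number, and they have equal total weight in
a balanced weighting. They cannot all lie in $B$, since some codeword
would then rank all entering edges below all leaving ones. So the $|V|-1$
edges outside $B$, with directions ignored, form a spanning tree. Its
degrees are at most $2q$. Delete a vertex of the tree whose removal leaves
components of size at most $|V|/2$, and let $U$ be a largest component.
Then $(|V|-1)/(2q)\le|U|\le|V|/2$, and exactly one tree edge $e^*$ joins
$U$ to its complement.

Let $c$ be the number of edges of $G$ leaving $U$. Each ordered pair of
vertices is joined by exactly one walk of length $\ell-1$, and each edge
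lies on at most $(\ell-1)q^{\ell-2}$ of these walks. Hence
\[ c\ge\frac{|U|\,|V\setminus U|}{(\ell-1)q^{\ell-2}}=\Omega(N/\ell). \]
Assume that $e^*$ leaves $U$, the other case being symmetric. Take a
codeword $\pi$ that, within $B$, ranks the $c$ entering edges lowest and
the $c-1$ leaving edges highest. Let $x\vDash\pi$ be a balanced weighting
by positive integers, with values $x_1<\dots<x_k$ on $B$. Then
\[ 0<x(e^*)=x_1-\sum_{j=2}^c(x_{k-c+j}-x_j)\le x_1-(c-1)(k-c). \]
Since $2c-1\le k$, the total weight is at least
$kx_1>k(c-1)(k-1)/2=\Omega(N^3/\ell)$.
\end{IEEEproof}

Over all feasible permutations, the worst-case length is exponential.

\begin{theorem}
\label{th:worst}
For every $q\ge3$ and all sufficiently large $\ell$,
\[ q^{N/(3q^3)}\le\max_{\pi\in\Phi_{q,\ell}}\len(\pi)\le N(2q)^{N/2}. \]
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:tower}, $G$ has $n\ge N/(3q^3)+1$ edge-disjoint copies
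of $B_2$. In copy $j=1,\dots,n$, and for $\alpha,\beta\in\{0,1\}$, give
every edge entering $(1,\alpha\beta)$ the weight
$(-1)^{\alpha+\beta}(q+1)^j$, and give the edge
$(1,\alpha\beta)\to(2,\alpha0)$ a weight $q$ times as large. Give all
other edges of $G$ weight zero. The signs cancel at levels $0$ and $2$, so
this weighting $y$ is balanced. Break ties by adding a small positive
rational multiple of a tight permutation, and let $\pi$ be the resulting
ranking. Scaling and adding a constant shows that $\pi$ is feasible.

Let $x\vDash\pi$ be balanced, with positive integer values, and let $b$ be
the largest value of $x$ on an edge where $y$ vanishes. Let $v_j\in V$ be
the image of $(1,00)$ in copy $j$. All edges of $G$ at $v_j$ come from the
edges at $(1,00)$ in that copy. Let $A_j$ be the smallest value of $x$ on
an edge entering $v_j$, so that $A_1\ge b+1$. Of the edges leaving $v_j$,
there are $q-1$ on which $y$ vanishes. The remaining one therefore has
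$x$-weight at least $qA_j-(q-1)b$. It is ranked below all edges entering
$v_{j+1}$, since $q(q+1)^j<(q+1)^{j+1}$. Thus $A_{j+1}-b\ge q(A_j-b)$, and
$\len(\pi)\ge q^{n-1}$.

For the upper bound let $\pi$ be feasible. Consider the balanced real
weightings in which the lowest-ranked weight is at least $1$, and each
other weight exceeds the one ranked just below it by at least $1$. They
form a nonempty polyhedron with no lines. A vertex of it solves a
nonsingular $N\times N$ integer system whose rows, right-hand sides
included, have Euclidean norm at most $\sqrt{2q}$. Multiply this vertex by
the absolute value of the determinant. By Cramer's rule and Hadamard's
inequality, the result is a balanced weighting $x\vDash\pi$ by positive
integers not exceeding $(2q)^{N/2}$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

We have shown that, over a fixed alphabet, the shortest strings that can
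carry a ranking already achieve the optimal asymptotic trade-off between
rate and Kendall distance. The same codes are asymptotically optimal in
two other error models.

\paragraph{Errors in the profile vector}
Suppose the profile vector $x=\pi+1$ of a codeword is read as $x'$, with
$\|x-x'\|_1\le t$. Let $\pi'$ be the ranking of $x'$, with ties broken
arbitrarily. Among the rearrangements of $1,\dots,N$, the vector $\pi'+1$
is a closest one to $x'$ in the $\ell_1$-norm. Hence
$\|\pi-\pi'\|_1\le2t$, and the decoder of Theorem~\ref{th:main} succeeds
from the ranking alone. Conversely, take any set of profile vectors of
cyclic strings of length $L=\binom{N+1}2$ whose pairwise
$\ell_1$-distances exceed $2t$. It has at most $\binom{L+k}k$ members,
because $k$ fixed entries determine a profile vector. For $t>0$ it has at
most $(1+L/t)^k$ members, by comparing volumes of balls in the space of
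balanced weightings. So it obeys~\eqref{eq:upper}, even if it makes no use
of rank modulation.

\paragraph{Errors of limited magnitude}
Suppose each rank may change by up to $d$, where $1\le d\le N$. The code
of Theorem~\ref{th:main} with $t=Nd$ corrects such errors. Conversely, let
$\cC\subseteq\Phi_{q,\ell}$ be any code that does, and choose a maximal
subcode with Kendall distances greater than $2t$. By~\eqref{eq:foot}, each
$\pi\in\cC$ has $\|\pi-\pi_0\|_1\le4Nd$ for some $\pi_0$ in the subcode.
Given $\pi_0$, the integer vector $\lfloor(\pi-\pi_0)/d\rfloor$ determines
$\pi$, since two codewords cannot differ by less than $d$ in every entry.
This vector has $\ell_1$-norm at most $5N$, and so takes $2^{O(N)}$
values. Thus $\cC$ obeys~\eqref{eq:upper}, and the capacity for
$d=\lfloor N^\delta\rfloor$ is again $(1-\frac1q)(1-\delta)$.

Several problems remain. Our construction is asymptotic: its gap to
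capacity is $O(\ell^{-1/5})$, and the degree of its running time grows
with $q$. Good codes of tight permutations for short windows would need
other methods. The exact number of tight permutations is unknown, as is
the number of feasible ones. Finally, we have not determined the length of
a uniformly random feasible permutation, which lies between the quadratic
length of our codewords and the exponential worst case.

\end{document}
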